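# Field scaling of the finite-$U$ impurity Anderson model beyond the $1/N$ expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the $N$-fold degenerate impurity Anderson model with finite repulsion $U$, finite bandwidth $B$, and arbitrary level splittings. The $f^0$, $f^1$ and $f^2$ configurations and all conduction-band excitations are kept. We prove that the field dependence of the energy and of the Kondo temperature follows a $U$-independent scaling law, with an error below any prescribed power of the exchange coupling in units of $T_K$. The degeneracy need only exceed a power of $\log(B/T_K)$, so the $1/N$ corrections to the energy may be exponentially larger than $T_K$. We also obtain $T_K$ with its prefactor, and the magnetization curve up to saturation.

## I. Introduction

The magnetic response of a Ce or Yb ion in a metal is governed by the Kondo temperature $T_K\sim Be^{-1/g}$, where $g$ is the dimensionless exchange coupling. For large degeneracy $N$, the ground state is usually described by the variational states of Varma and Yafet [1] and of Gunnarsson and Schönhammer [2]. At finite $U$ these lead to an integral equation, which slave boson methods reproduce [3].

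Kang and Min [4] added a magnetic field to this leading-order theory. After two approximations to the vertex function, they found numerically that the low-field Kondo temperature and magnetization for different $U$ collapse onto common curves. They derived a scaling equation for $U=\infty$ and proposed that it also holds at finite $U$.

Later work has refined the diagrammatic treatment of finite $U$ [5]. Perturbative matching gives the prefactor of $T_K$ [6]. The integrable Coqblin–Schrieffer model has been solved in a magnetic field [7], and for arbitrary splittings by Bazhanov, Lukyanov and Tsvelik [8]. None of these works bounds the error for the finite-$U$, finite-band Hamiltonian. The published rigorous renormalization group analysis known to us concerns a hierarchical model [9]. The difficulty is that particle-hole pairs shift the energy by about $gB/N$. A direct estimate of this shift resolves $T_K$ only if $N$ is exponentially large in $1/g$.

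In this paper we prove the proposed scaling law for the many-body Hamiltonian, with $N$ only polynomially large in $1/g$. The scaling function is the familiar large-$N$ one [4,10]. What is new is its validity, with an error bound and the value of $T_K$, in this regime. We use the pull-through method of nonrelativistic quantum field theory [11], currents that include the impurity spin [12], and the product of a current and a fermion that appears in the Knizhnik–Zamolodchikov equation [13].

Section II gives the model and the main result. Section III shows that particle-hole pairs are rare at every energy scale. Section IV derives the running coupling and the Kondo temperature. Section V treats the field, and Section VI concludes.

## II. Model and main result

We set $B=1$ and consider

$$H(h)=H_c+\varepsilon_f n_f+\tfrac U2 n_f(n_f-1)+\hat h+V(v),\qquad \hat h=\sum_{m=1}^N h_mn_m, \tag{1}$$

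$$V(v)=N^{-1/2}\sum_m\left[c_m^\dagger(v)X_m+X_m^\dagger c_m(v)\right].$$

As in Refs. [3,4], the impurity is restricted to $n_f\le2$, and $X_m$ is $f_m$ restricted to this space. The band energy $H_c=\sum_m\int\varepsilon:\!c^\dagger_{m\varepsilon}c_{m\varepsilon}\!:d\varepsilon$ is measured from the Fermi sea $\Omega$. We write $E(h)=\inf\operatorname{spec}H(h)$.

The hybridization is $v(\varepsilon)=\sqrt\Gamma\,u(\varepsilon)$, so $\Gamma=N\Delta/\pi$ in the notation of Ref. [4]. We assume that $a_0=-\varepsilon_f$ and $a_2=\varepsilon_f+U$ are positive, and put

$$g=\Gamma\left(\frac1{a_0}+\frac1{a_2}\right),\qquad \alpha=\frac{a_0}{U}.$$

The band shape satisfies $0\le u\le1$, equals 1 for $|\varepsilon|\le\frac12$, vanishes for $|\varepsilon|\ge1$, and has Lipschitz constant at most $1/g$. Define

$$\log T_0=-\frac1g-\int_0^1\frac{1-u(-\omega)^2}{\omega}d\omega-(1+\alpha^2)I_1-\alpha(1+\alpha)a_2I_2,\qquad I_n=\int_0^1\frac{u(-\omega)^2\,d\omega}{(a_2+\omega)^n}. \tag{2}$$

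For a flat band whose edges are rounded over a width $gB$, this gives, up to a factor $1+O(g)$,

$$T_0=Be^{-1/g}\left(1+\frac B{a_2}\right)^{-1-\alpha^2}\exp\left[-\frac{\alpha(1+\alpha)B}{B+a_2}\right].$$

**Theorem.** *Fix $a_0,a_2>0$ and $p\ge1$. There are $g_0,C_0>0$ such that for $g\le g_0$ and $N\ge g^{-C_0}$ there is a number $T_K=T_0[1+O(g)]$ with the following properties. Let $\sum_mh_m=0$ and $\max_m|h_m|\le T_K/g$. Let $\lambda(h)>-\min_mh_m$ be the solution of*

$$\prod_{m=1}^N(\lambda+h_m)=T_K^N. \tag{3}$$

*(a) The ground state energy satisfies*

$$\left|E(h)-E(0)+\lambda(h)-T_K\right|\le g^pT_K .$$

*(b) In the local moment state $f_m^\dagger\Omega$, the spectral measure of $H(h)-E(h)$ has weight $1-O(g)$ within $g^pT_K$ of $\lambda(h)+h_m$.*

By (b), the lowest magnetic level lies $T_A(h)=\lambda(h)+\min_mh_m$ above the ground state. This is the field-dependent Kondo temperature of Ref. [4]. Equation (3) shows that $T_A(h)<T_K$ for every nonzero splitting.

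### Conventions

Constants $C,c>0$ may change from line to line. They depend only on $a_0$, $a_2$ and the order of a moment being estimated. We write $X\prec Y$ for $X\le g^{-C}Y$.

Let $\epsilon=g^q$, where $q$ is large and is fixed at the end of the proof. We write $X\approx Y$ for $\|X-Y\|\le\epsilon^c$. Since $C$ and $c$ do not depend on $q$, fixed powers of $1/g$ can be absorbed by decreasing $c$.

The Appendix shows that we may replace the band by the levels $\varepsilon\in\delta(\mathbb Z+\frac12)$, with

$$\delta=T_0^4,\qquad v_\varepsilon=\sqrt{\Gamma\delta}\,u(\varepsilon).$$

We do so from now on. Levels with $|\varepsilon|\ge1$ are decoupled and are left unexcited, so the problem is finite dimensional. Note that $\log(1/\delta)\le C/g$.

The letters $\omega,\nu$ denote positive levels, and $d_{m\omega}=c^\dagger_{m,-\omega}$ annihilates a hole. Let $N_p$ and $N_h$ count band particles and holes, and let $\mathcal N=1+N_p+N_h$. Let $P$ project onto $N_p=0$. The charges $Q_m=n_m+N_{p,m}-N_{h,m}$ are conserved.

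## III. Particle-hole pairs at large $N$

Divide the flavors into blocks $G$, each of size $D\in[\sqrt N,3\sqrt N]$. In this section $h$ is constant on each block, and $K=H(h)-E(h)\ge0$.

For $a,m$ in the same block and $k\in\delta\mathbb Z\cap[0,2]$, define $\mathcal J_{am}(k)=f_a^\dagger f_m+J_{am}(k)$, where

$$J_{am}(k)=\sum_\varepsilon:\!c^\dagger_{a,\varepsilon-k}c_{m\varepsilon}\!:\;=\sum_\nu c^\dagger_{a\nu}c_{m,\nu+k}-\sum_\nu d^\dagger_{m\nu}d_{a,\nu+k}+\sum_{\nu<k}d_{a,k-\nu}c_{m\nu}. \tag{4}$$

We call the three sums the particle, hole and pair parts. None of them raises $N_p$. Direct calculation gives

$$[H,c_{a\varepsilon}]=-\varepsilon c_{a\varepsilon}-N^{-1/2}v_\varepsilon X_a,\qquad [H,\mathcal J_{am}(k)]=-k\mathcal J_{am}(k)+kO_{am}(k), \tag{5}$$

$$O_{am}(k)=f_a^\dagger f_m+N^{-1/2}\left[c_a^\dagger(w)X_m+X_a^\dagger c_m(w')\right].$$

Here $w=[v-v(\cdot+k)]/k$ and $w'=[v(\cdot-k)-v]/k$, both taken to be zero at $k=0$. The Lipschitz bound gives $\|w\|,\|w'\|\prec1$.

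**Lemma 1.** *A ground state with definite charges has $Q_m\in\{0,1\}$ and $\sum_mQ_m\le5$.*

*Proof.* Shift all levels of flavor $m$, including the decoupled ones, by one step up or down. This unitary operation changes $H_c$ by $\delta[\frac12\pm(Q_m-n_m)]$. It changes $V$ by an operator of norm $\prec\delta N^{-1/2}$. The energy cannot decrease, so $|Q_m-\langle n_m\rangle|\le0.6$. The claim follows from $0\le n_m\le1$ and $n_f\le2$. ∎

For the rest of this section, $\chi$ and $\psi$ lie in a charge sector of this kind and satisfy

$$(K+x)\chi=x\psi,\qquad 0\le x\le1,\qquad P\psi=\psi,\qquad\|\chi\|,\|\psi\|\le1. \tag{6}$$

Ground states are the case $x=0$, $\psi=0$. In these sectors $N_h\le N_p+2$.

**Lemma 2.** *For each fixed $r$, $\langle\chi,\mathcal N^r\chi\rangle\prec1$.*

*Proof.* The operators $B_i=\mathcal J_{m_im_i}(k_i)$ with $k_i>0$ commute. Put

$$y_r(\chi)^2=\max_{k_1,\dots,k_r}\sum_{m_1,\dots,m_r}\|B_1\cdots B_r\chi\|^2 .$$

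They preserve the states without particles, which have at most two holes. Hence $y_r(\psi)\le C$. By Eq. (5),

$$\Big(K+x+\sum_ik_i\Big)B_1\cdots B_r\chi=xB_1\cdots B_r\psi+\sum_ik_iB_1\cdots O_{m_im_i}(k_i)\cdots B_r\chi .$$

Move each $O$ to the left. Its commutator with $B_j$ vanishes unless $m_j=m_i$. In that case the commutator has the form of the second term of $O_{m_im_i}$, with $\|w\|$ and $\|w'\|$ at most doubled. Each resulting family $O'_m$ obeys $\sum_m\|O'_m\theta\|^2\prec\|\theta\|^2$. Since $K\ge0$, we get

$$y_r(\chi)\le y_r(\psi)+g^{-C}\sum_{s<r}y_s(\chi).$$

Thus $y_r(\chi)\prec1$ by induction. The same bound holds with $J_{mm}=\mathcal J_{mm}-n_m$ in place of $\mathcal J_{mm}$.

We now use the boson-fermion correspondence [14]. It states that the operators $\sqrt{\delta/k}\,J_{mm}(k)$, for all $k>0$, are canonical boson annihilators. It also states that their adjoints generate each sector of fixed band charges from the corresponding shifted Fermi sea.

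Let $N_b$ be the boson number. Modes with $k>2$ annihilate $\chi$. The $r$-th factorial moment of $N_b$ in $\chi$ is therefore $\prec(\sum_{0<k\le2}\delta/k)^r\prec1$.

The shifted seas that occur contain at most five particles. Each boson creator is a fermion bilinear and adds at most one. Hence the subspace $N_b\le n$ is contained in the subspace $N_p\le n+5$. The moments of $N_p$ are thus bounded by those of $N_b+5$, and $\mathcal N\le3+2N_p$ finishes the proof. ∎

Lemma 2 bounds the number of excitations. We next show that almost all of them are holes.

**Proposition 3.** *Under (6), $\langle\chi,N_p\chi\rangle\prec N^{-1/8}$.*

*Proof.* Give $k$ the weight $\mu_k=\delta/k$, with $\mu_0=1$, so that $\sum_k\mu_k\prec1$. For a family of vectors, $|\cdot|^2$ denotes the sum of the squared norms over all free indices, with this weight on $k$.

For orthonormal particle or hole modes $\gamma_i$, anticommutation and the Schwarz inequality give

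$$\Big\|\sum_i\gamma_i^\dagger\theta_i\Big\|^2\le\sum_i\|\mathcal N^{1/2}\theta_i\|^2. \tag{7}$$

On any vector, the impurity, particle and hole parts of $\mathcal J_{am}(k)$ therefore have squared norms at most $\langle n_m\rangle$, $\langle N_{p,m}\mathcal N\rangle$ and $\langle N_{h,a}\mathcal N\rangle$. The pair part has $1/\mu_k$ terms, so its squared norm, summed over $k$ with weight, is at most $\langle N_{h,a}N_{p,m}\rangle$. We call these four estimates the elementary bounds.

*Step 1: from holes to particles.* For $m\in G$ define

$$A_m(\varepsilon,k)=D^{-1}\sum_{a\in G}c_{a\varepsilon}\mathcal J_{am}(k).$$

Equation (5) gives

$$(K+x+\varepsilon+k)A_m(\varepsilon,k)\chi=xA_m(\varepsilon,k)\psi+k\,s_m(\varepsilon,k)-v_\varepsilon Y_m(k), \tag{8}$$

where

$$s_m=D^{-1}\sum_{a\in G}c_{a\varepsilon}O_{am}\chi,\qquad Y_m=D^{-1}N^{-1/2}\sum_{a\in G}X_a\mathcal J_{am}\chi .$$

The vector $Y_m$ does not depend on $\varepsilon$. We estimate it below the Fermi level and use the estimate above it.

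Put

$$\rho(k)^2=\sum_GD^{-2}\sum_{a,m\in G}\left(\|\mathcal N^{1/2}\mathcal J_{am}\chi\|^2+\|\mathcal N^{1/2}\mathcal J_{am}\psi\|^2+\|\mathcal N^{1/2}O_{am}\chi\|^2\right).$$

The elementary bounds, the form of $O_{am}$ and Lemma 2 give $\sum_k\mu_k\rho(k)^2\prec N^{-1/2}$.

Fix $\omega<1$ and let $y=x+\omega+k$. Let $\varphi$ be the normalized indicator of the levels in $[-\min(y,\frac12),0)$. Then $\langle v,\varphi\rangle^2\ge c\Gamma y$. Sum Eq. (8) against $\varphi$ and apply $(K+y)^{-1}$. On these levels $c_{a\varepsilon}$ creates a hole, so Eq. (7) bounds every term other than the one containing $Y_m$. We obtain

$$\Gamma y\sum_m\|(K+y)^{-1}Y_m(k)\|^2\le C\rho(k)^2 .$$

Now take $\varepsilon=\omega$ in Eq. (8). The term with $\psi$ vanishes, so

$$\sum_m\|A_m(\omega,k)\chi\|^2\le2\sum_m\|s_m(\omega,k)\|^2+C\frac\delta\omega\rho(k)^2 .$$

To bound $s$, use $c_{a\omega}O_{am}=O_{am}c_{a\omega}+N^{-1/2}w_\omega X_m$ and $\sum_{m\in G}\|O_{am}\theta\|^2\prec\|\theta\|^2$. The Schwarz inequality in $a$ then gives $|s|^2\prec N^{-1/2}$. Hence

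$$|A_m(\omega,k)\chi|^2\prec N^{-1/2}. \tag{9}$$

*Step 2: reduction to singlet pairs.* Define

$$\beta_G(\omega,\nu)=D^{-1/2}\sum_{a\in G}d_{a\nu}c_{a\omega}\chi,\qquad \vartheta_m(\omega,k)=c_{m,\omega+k}\chi-D^{-1/2}\sum_\nu d^\dagger_{m\nu}\beta_G(\omega,\nu+k).$$

Lemma 2 and Eq. (7) give $|\mathcal N^2\beta|\prec1$ and $|\mathcal N\vartheta|\prec1$.

We have $A_m(\omega,k)=c_{m,\omega+k}+D^{-1}\sum_a\mathcal J_{am}(k)c_{a\omega}$. On $\chi$, the first term and the hole part of the second add up to $\vartheta$. The other three parts have squared norm $\prec N^{-1/2}$, by the Schwarz inequality in $a$ and the elementary bounds. So Eq. (9) yields

$$|\vartheta|^2\prec N^{-1/2},\qquad|\mathcal N^{1/2}\vartheta|^2\le|\vartheta|\,|\mathcal N\vartheta|\prec N^{-1/4}.$$

Next,

$$D^{-1/2}\sum_{m\in G}d_{m\nu}\vartheta_m(\omega,k)=\beta_G(\omega+k,\nu)-\beta_G(\omega,\nu+k)+D^{-1}\sum_{m\in G,\,\nu'}d^\dagger_{m\nu'}d_{m\nu}\beta_G(\omega,\nu'+k).$$

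The left side has norm at most $|\mathcal N^{1/2}\vartheta|$. By Eq. (7), the last term has squared norm $\prec N^{-1}$. Therefore

$$|\beta_G(\omega+k,\nu)-\beta_G(\omega,\nu+k)|^2\prec N^{-1/4}. \tag{10}$$

*Step 3: the mean pair amplitude.* Equation (10) says that $\beta$ is nearly constant at fixed $\omega+\nu$. The charge current controls this constant.

Let $\mathcal J_G=\sum_{a\in G}\mathcal J_{aa}$ and $O_G=\sum_{a\in G}O_{aa}$. For $k>0$,

$$(K+x+k)\mathcal J_G\chi=x\mathcal J_G\psi+kO_G\chi .$$

Because $n_f\le2$, the hybridization part of $O_G$ has norm $\prec\sqrt{D/N}$. Thus $\sum_G\|O_G\chi\|^2\prec1$, and so $|\mathcal J_G\chi|\prec1$. The impurity, particle and hole parts of $\mathcal J_G\chi$ have norm $\prec1$ by Eq. (7). The pair part is $\sqrt D\sum_{\omega+\nu=k}\beta_G(\omega,\nu)$. Hence

$$\Big|\sum_{\omega+\nu=k}\beta_G(\omega,\nu)\Big|^2\prec N^{-1/2}. \tag{11}$$

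Any $n$ vectors satisfy $n\sum_i\|\beta_i\|^2=\|\sum_i\beta_i\|^2+\sum_{i<j}\|\beta_i-\beta_j\|^2$. Apply this on each line $\omega+\nu=\sigma$, where $1/n=\mu_\sigma\le\mu_k$ for $k\le\sigma$. Equations (10) and (11) give $|\beta|^2\prec N^{-1/4}$, and then

$$|\mathcal N^{1/2}\beta|^2\le|\beta|\,|\mathcal N\beta|\prec N^{-1/8}.$$

Finally, the definition of $\vartheta$ at $k=0$ and Eq. (7) give $\langle\chi,N_p\chi\rangle\le2|\vartheta|^2+2|\mathcal N^{1/2}\beta|^2$. ∎

We now choose $C_0$, depending on $q$, so that $N^{-1/2}\le\epsilon$ and

$$\|N_p^{1/2}\chi\|\le\epsilon \tag{12}$$

whenever (6) holds.

## IV. Running coupling and the Kondo temperature

In this section $H=H(0)$. We first solve the problem without particles, $H_P=PHP$. This is the variational problem of Ref. [2], with the vertex function kept in full. Since

$$\|(1-P)HP\|\le\sqrt{2/N}\,\|v\|\le\epsilon, \tag{13}$$

it describes $H$ at energies well above $\epsilon$. Proposition 3 then carries the description down to $T_K$.

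### A. The problem without particles

From now on $v_\omega$ stands for $v_{-\omega}$ when it acts on holes. The operators $b^\dagger_{m\omega}=X_m^\dagger d^\dagger_{m\omega}$ commute with each other.

Call the sector with $Q_m=1$ and all other charges zero the sector $m$. There $H_P$ acts on $f_m^\dagger\Omega$ and on $b^\dagger_{a\nu}f_m^\dagger\Omega$ with $a\ne m$. Its lowest eigenvalue is $E_1=\varepsilon_f-s$, where $s>0$ solves

$$s=\Big(1-\frac1N\Big)\sum_\nu\frac{v_\nu^2}{a_2+s+\nu}=\Gamma I_1+O(g^2).$$

By interlacing, the gap above $E_1$ is at least $a_2$. The normalized eigenvector is

$$\Phi_m=\sqrt Z\Big(1-N^{-1/2}\sum_{a,\nu}\zeta_\nu b^\dagger_{a\nu}\Big)f_m^\dagger\Omega,\qquad\zeta_\nu=\frac{v_\nu}{a_2+s+\nu},\qquad Z^{-1}=1+\Gamma I_2+O(g^2).$$

For the neutral sector, consider one-hole wave functions $\varphi=(\varphi_m(\omega))$. Let $\Pi$ project onto flavor-independent vectors, and define

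$$W\varphi=-\sum_md_m^\dagger(\varphi_m)\Phi_m,\qquad\text{so that}\qquad W^\dagger W=1+Z(\Pi-N^{-1})\otimes|\zeta\rangle\langle\zeta| .$$

In particular $W^\dagger W=1+O(g)$. Also put

$$r_z=\frac1{\omega+z},\qquad e_z=\frac{(1,\dots,1)\otimes r_zv}{\sqrt{N\Gamma}},\qquad\mathcal G_z(t)=r_z+t|e_z\rangle\langle e_z| .$$

For $\delta\le z\le z'\le\frac12$, comparison with integrals gives

$$z\|e_z\|^2=1+O(z+\delta/z),\qquad(z'-z)\langle e_z,e_{z'}\rangle=\log\frac{z'}z+O(z'+\delta/z). \tag{14}$$

We also have $\|zr_z\zeta\|\le C\sqrt z$ and $\Gamma^{-1/2}\langle\zeta,r_zv\rangle\le C\log(1/z)$. For bounded $t$ and $T_0\le z\le\epsilon^{1/4}$, it follows that

$$(1\otimes|\zeta\rangle\langle\zeta|)\,z\mathcal G_z(t)\approx0,\qquad W^\dagger W\,z\mathcal G_z(t)\approx z\mathcal G_z(t). \tag{15}$$

**Lemma 4.** *Let $\epsilon\le z\le\epsilon^{1/4}$. In the neutral sector $H_P-E_1+z$ is positive, and*

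$$z(H_P-E_1+z)^{-1}\approx W\,z\mathcal G_z(1/\ell_z)\,W^\dagger,\qquad\ell_z=\log(z/T_0)+O(g).$$

*Proof.* Eliminate the $f^0$ and $f^2$ states, on which $H_P-E_1+z$ is diagonal and at least $\min(a_0,a_2)$. Up to a term of norm $O(1/N)$, the Schur complement on the states $b^\dagger_{m\omega}\Omega$ is

$$F=\kappa(\omega)-\Pi\otimes\big(v_\omega\Lambda(\omega,\nu)v_\nu\big),\qquad\Lambda(\omega,\nu)=\frac1{a_0+s+z}+\frac1{a_2+s+z+\omega+\nu},$$

$$\kappa(\omega)=(z+\omega)\Big[1+\Big(1-\frac1N\Big)\sum_\nu\frac{v_\nu^2}{(a_2+s+\nu)(a_2+s+\nu+z+\omega)}\Big].$$

The bracket equals $Z^{-1}+O(g(z+\omega))$, so $\kappa^{-1}=Zr_z+O(g)$. This inverts $F$ on the complement of the range of $\Pi$.

On the range of $\Pi$, let $\Lambda_0=\Lambda(0,0)$ and write

$$\Lambda(\omega,\nu)=\frac{\Lambda(\omega,0)\Lambda(0,\nu)}{\Lambda_0}+\omega\nu\,\Lambda'(\omega,\nu).$$

The kernel $\Lambda'$ is bounded, because the remainder is smooth and vanishes on both axes. Thus $F=F_1-|\xi\rangle\langle\xi|$, where $\xi_\omega=v_\omega\Lambda(\omega,0)/\sqrt{\Lambda_0}$ and $F_1=\kappa-\omega S\omega$ with $\|S\|=O(g)$.

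Since $\omega/\kappa\le1$, a Neumann series shows that $F_1>0$ and $F_1^{-1}=Zr_z+O(g)$. Consequently

$$F_1^{-1}\xi=Z\sqrt{\Gamma\Lambda_0}\,[e_z+O(1)],\qquad1-\langle\xi,F_1^{-1}\xi\rangle=\Gamma Z\Lambda_0\ell_z,$$

where the second equation defines

$$\ell_z=\frac1{\Gamma Z\Lambda_0}-\int_0^1\frac{\Lambda(\omega,0)^2}{\Lambda_0^2}\,\frac{u(-\omega)^2\,d\omega}{\omega+z}+O(g).$$

The expansions of $s$ and $Z$ give

$$\frac1{\Gamma Z\Lambda_0}=\frac1g+[\alpha^2+(1-\alpha)^2]I_1+\alpha a_2I_2+O(g).$$

Also $\Lambda(\omega,0)/\Lambda_0=1-\alpha\omega/(a_2+\omega)+O(g\omega)$, so the integral equals

$$\log\frac1z-\int_0^1\frac{1-u(-\omega)^2}\omega d\omega+(\alpha^2-2\alpha)I_1-\alpha^2a_2I_2+O(g).$$

Subtracting and using Eq. (2), we find $\ell_z=\log(z/T_0)+O(g)>1$. The rank-one inversion formula now shows that $F>0$ and $zF^{-1}\approx Zz\mathcal G_z(1/\ell_z)$. The omitted term changes neither statement, because $1/(Nz)\le\epsilon$.

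The full resolvent is $\widetilde WF^{-1}\widetilde W^\dagger+O(1)$, where $\widetilde W$ restores the eliminated components. Comparing its energy denominators with those of $W$ gives

$$\|(\sqrt Z\,\widetilde W-W)\varphi\|\le C\|(z+\omega)\varphi\|+C\Big(\sum_m|\langle v,\varphi_m\rangle|^2\Big)^{1/2}.$$

Hence $(\sqrt Z\,\widetilde W-W)z\mathcal G_z\approx0$, which completes the proof. ∎

Set $z_0=\epsilon^{1/2}$ and **define** $T_K$ by $\ell_{z_0}=\log(z_0/T_K)$. Then $T_K=T_0[1+O(g)]$.

### B. Descent to the Kondo scale

Let $\Psi$ be a ground state with definite charges. By Eqs. (12) and (13), $E(0)$ is within $C\epsilon$ of the spectrum of $H_P$ in the sector of $\Psi$. Sectors of total charge above two contain no states without particles. At total charge two, the only such state has energy at least $E_1+a_2$, whereas $E(0)\le E_1$.

So $\Psi$ is neutral or lies in a sector $m$. The same argument applies in a block-constant field of size at most $T_K/g$. Lemma 4 at $z=\epsilon$ also gives $E(0)\ge E_1-C\epsilon$.

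The true position of the magnetic level may differ from $E_1$ by much more than $T_K$. We do not need to compute it. Define $E_*$ as a median of the spectral measure of $H$ in $\Phi_m$, which is the same for all $m$. Equation (13) gives $|E_*-E_1|\le C\epsilon$. Hence $x_*=E_*-E(0)$ lies in $[0,C\epsilon]$.

Put $R_z=(H-E_*+z)^{-1}$. For $0<z\le1$ with $z\ge2x_*$, Eq. (12) gives

$$\|zR_z\|\le2,\qquad\|N_p^{1/2}zR_zP\|\le2\epsilon,\qquad[P,zR_z]\approx0 \tag{16}$$

in the neutral sector and in each sector $m$.

**Proposition 5.** *We have $x_*\le2T_K$. For $4T_K\le z\le z_0$,*

$$zR_zP\approx|\Phi_m\rangle\langle\Phi_m|\quad\text{in sector }m, \tag{17}$$

$$zR_zP\approx W\,z\mathcal G_z\Big(\frac1{\log(z/T_K)}\Big)W^\dagger\quad\text{in the neutral sector}. \tag{18}$$

*Proof.* Until the last step, assume $\max(2x_*,4T_K)\le z\le z_0$. Equation (13) gives

$$\|(H_P-E_1)PzR_z\|\le Cz_0. \tag{19}$$

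*Step 1: the magnetic level is sharp.* In sector $m$, Eqs. (16) and (19) and the gap of $H_P$ show that $zR_zP\approx\tau|\Phi_m\rangle\langle\Phi_m|$ for a number $\tau$. The spectral distribution of $zR_z$ in $\Phi_m$ is therefore concentrated near $\tau$. It has median 1 by the choice of $E_*$. So $\tau\approx1$, which proves Eq. (17).

*Step 2: neutral states have one hole.* Let $z_1=\epsilon^{1/4}$ and $\Theta=z_1(H_P-E_1+z_1)^{-1}$. Equation (19) gives $(1-\Theta)PzR_z=O(z_0/z_1)$, and so $zR_zP\approx\Theta zR_z\Theta$. Inserting Lemma 4 and using Eq. (15), we get

$$zR_zP\approx WM_zW^\dagger,\qquad M_z\approx W^\dagger zR_zW,$$

with $M_z$ self-adjoint and $\|M_z\|\le C$.

*Step 3: only one number is undetermined.* Let $\Phi_m'=zR_z\Phi_m$, and define $W'$ as $W$ with $\Phi'_m$ in place of $\Phi_m$. Equations (7), (16) and (17), with $\mathcal N\le3+2N_p$, give $W'\approx W$.

Take a unit vector $\varphi\perp e_z$. Put $\eta=r_z\varphi$ and $\gamma_m=\langle v,\eta_m\rangle$. Then $\sum_m\gamma_m=0$ and $\sum_m|\gamma_m|^2\le C\Gamma/z$. By Eq. (5),

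$$(H-E_*+z)W'\eta=W'(\omega\eta)+zW\eta+N^{-1/2}\sum_m\gamma_mX_m\Phi_m'. \tag{20}$$

By permutation symmetry, the Gram matrix of the vectors $R_zX_m\Phi_m'$ has constant diagonal and constant off-diagonal entries. Since $\sum_m\gamma_m=0$, applying $zR_z$ to the last term of Eq. (20) gives a vector of norm at most

$$C\sqrt{\Gamma z/N}\,\|R_zX_1\Phi'_1\| .$$

To bound this, let $\varphi_0$ be the normalized indicator of the particle levels in $(0,z]$. Then $\langle v,\varphi_0\rangle\ge c\sqrt{\Gamma z}$. Equation (5) and $c_1(\varphi_0)\Phi_1=0$ give

$$N^{-1/2}\langle v,\varphi_0\rangle R_zX_1\Phi'_1=-c_1(\varphi_0)\Phi_1'-R_zc_1(\omega\varphi_0)\Phi_1' .$$

The right side is $O(\epsilon)$ by Eq. (16).

Applying $zR_z$ to Eq. (20) therefore gives $zR_zW\varphi\approx Wzr_z\varphi$. So the self-adjoint operator $M_z-zr_z$ is $\approx0$ on the orthogonal complement of $e_z$. It follows that

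$$zR_zP\approx W\,z\mathcal G_z(t_z)\,W^\dagger \tag{21}$$

for a real number $t_z$ with $|t_z|\le C$. Equation (21) has been derived separately at each $z$, so its error does not grow as $z$ decreases.

*Step 4: the running coupling.* For $z\le z'\le\min(2z,z_0)$, insert Eq. (21) into $R_z-R_{z'}=(z'-z)R_zR_{z'}$. Write $t=t_z$, $t'=t_{z'}$ and $l=(z'-z)\langle e_z,e_{z'}\rangle$. We have the exact identity

$$(z'-z)\mathcal G_z(t)\mathcal G_{z'}(t')-\mathcal G_z(t)+\mathcal G_{z'}(t')=(t'-t+l\,tt')\,|e_z\rangle\langle e_{z'}| .$$

With Eq. (15), this gives $t(1-lt')\approx t'$. If $1\le1/t'\le C/g$, Eq. (14) then implies

$$\frac1{t_z}\approx\frac1{t_{z'}}-\log\frac{z'}z .$$

This is Anderson's scaling equation [15], here with a controlled error.

At $z_0$, Eq. (13) and $|E_*-E_1|\le C\epsilon$ give $z_0R_{z_0}P\approx z_0(H_P-E_1+z_0)^{-1}$. Hence $1/t_{z_0}\approx\log(z_0/T_K)$. At most $C/g$ halvings are needed to reach $z$, and their errors add. Since $\log(z/T_K)\ge\log4>1$, the condition on $t'$ holds at each step. This proves Eq. (18) in the range assumed.

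*Step 5: the bound on $x_*$.* Suppose that $x_*>2T_K$ and take $z=2x_*$. A ground state then has $zR_z\Psi=2\Psi$ and $P\Psi\approx\Psi$. On the other hand,

$$\|z\mathcal G_z\|\le1+\frac{1+O(g)}{\log4}<1.8 .$$

Equations (17) and (18) give $\|zR_zP\|<1.9$ in the sector of $\Psi$, a contradiction. ∎

## V. Scaling in the presence of the field

### A. Proof of the theorem

Write $T=T_K$. On one-hole wave functions define

$$H_1=\omega-\frac{\Pi\otimes|v\rangle\langle v|}{\langle v,r_Tv\rangle}.$$

Its lowest eigenvalue is $-T$. Its resolvent $(H_1+z)^{-1}$ equals $\mathcal G_z(t)$ with $1/t=(z-T)\langle e_T,e_z\rangle$. By Eq. (14), it can replace the operator $\mathcal G_z$ in Eq. (18).

Let $\max|h_m|\le T/g$. For the moment we allow a mean value of $h$ of size $C\epsilon T/g$. The lowest eigenvalue $-\lambda'$ of $H_1+h$ solves

$$N^{-1}\sum_m\langle v,r_{\lambda'+h_m}v\rangle=\langle v,r_Tv\rangle,\qquad\lambda'+\min h>-\delta/2 .$$

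When all $\lambda'+h_m$ lie in $[\epsilon T,CT/g]$, Eq. (14) turns this into

$$N^{-1}\sum_m\log\frac{\lambda'+h_m}T=O(T/g).$$

The left side has slope at least $cg/T$ in $\lambda'$. Evaluate it at $\lambda(h)+\epsilon T$, and also at $\lambda(h)-\epsilon T$ if $T_A(h)\ge2\epsilon T$. If $T_A(h)<2\epsilon T$, use $\lambda'+\min h>-\delta/2$ for the lower bound. In both cases

$$|\lambda'-\lambda(h)|\le3\epsilon T. \tag{22}$$

We next add the field to Proposition 5. The flavor-diagonal blocks of $W^\dagger\hat hW$ are the numbers

$$\langle\Phi_m,\hat h\Phi_m\rangle=h_m+\frac{Z\|\zeta\|^2}N\sum_{a\ne m}h_a=h_m+O(\epsilon T).$$

Its off-diagonal blocks are $ZN^{-1}(h_m+h_a)|\zeta\rangle\langle\zeta|$. Fix $z=10T/g$. Equation (15) then gives $(W^\dagger\hat hW-h)\mathcal G_z\approx0$.

Expand $R_z(h)=(H(h)-E_*+z)^{-1}$ in powers of $\hat hR_z$, whose norm is at most $2/5$. The projection $P$ commutes with $\hat h$ and nearly commutes with $zR_z$. We may therefore apply Proposition 5 to each factor, with an error at most $C(n+1)2^{-n}\epsilon^c$ in the term of order $n$. Summing gives

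$$zR_z(h)P\approx\begin{cases}W\,z(H_1+h+z)^{-1}W^\dagger&\text{in the neutral sector},\\[4pt]\dfrac z{z+h_m}|\Phi_m\rangle\langle\Phi_m|&\text{in sector }m.\end{cases} \tag{23}$$

By Eqs. (15) and (22), the first operator has norm $\approx z/(z-\lambda(h))$. Since $\|zR_z(h)\|=z/(E(h)-E_*+z)$, we obtain

$$E(h)\le E_*-\lambda(h)+\epsilon^cT. \tag{24}$$

If $h$ is block-constant, a ground state satisfies $P\Psi\approx\Psi$ and lies in one of the sectors of Eq. (23). Because $-h_m<\lambda(h)$, Eq. (23) also gives

$$E(h)\ge E_*-\lambda(h)-\epsilon^cT. \tag{25}$$

Now let $h$ be a general field of mean zero. Order it increasingly, choose blocks of consecutive flavors, and lower each $h_m$ to the minimum on its block. Call the result $h'$. Then $E(h)\ge E(h')$, since $n_m\ge0$.

With $n=\lceil3\sqrt N\rceil$, we have $h'_m\ge h_{m-n}$ for $m>n$, and $h'_m\ge h_1$ for all $m$. The mean of $h'$ is thus $O(\epsilon T/g)$. At $\lambda=\lambda(h)+\sqrt\epsilon\,T$,

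$$\frac1N\sum_m\log\frac{\lambda+h'_m}T\ge cg\sqrt\epsilon-\frac nN\log\frac C{g\sqrt\epsilon}>0 .$$

Hence $\lambda(h')\le\lambda(h)+\sqrt\epsilon\,T$, and Eq. (25) holds for $h$ as well.

Subtract Eqs. (24) and (25) at $h=0$, where $\lambda(0)=T$. The unknown $E_*$ cancels, and part (a) follows for large $q$.

For (b), the second line of Eq. (23) and Chebyshev's inequality show that, in the state $\Phi_m$, the operator $H(h)-E_*$ lies within $\epsilon^cT$ of $h_m$ with weight at least $1-\epsilon^c$. Combine this with Eqs. (24) and (25) and with $\|\Phi_m-f_m^\dagger\Omega\|^2=O(g)$. ∎

### B. Magnetization

A magnetic field $\mathsf H$ gives $h_m=\frac bN\left(m-\frac{N+1}2\right)$, where $b=Ng_J\mu_B\mathsf H$ and $g_J$ is the Landé factor. In units of the free-ion saturation value, the impurity magnetization is

$$M=-\frac{2N}{N-1}\frac{\partial E}{\partial b},$$

where either one-sided derivative may be used.

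**Corollary.** *Let $g\to0$ with $N\ge g^{-C_0}$. Then $M$ converges, uniformly for bounded $b/T_K$, to a function that depends on neither $U$, $\varepsilon_f$ nor the band shape. For $0<b<eT_K$, the limits of $M$ and $T_A/T_K$ are given in terms of a parameter $0<\theta<\infty$ by*

$$\frac b{T_K}=2\sinh\theta\;e^{1-\theta\coth\theta},\qquad\frac{T_A}{T_K}=e^{1-\theta-\theta\coth\theta},\qquad M=\coth\theta-\frac1\theta. \tag{26}$$

*On this interval the limiting $M$ is strictly convex in $b$. For $b\ge eT_K$ the limits are $M=1$ and $T_A/T_K=0$.*

*Proof.* The logarithm of Eq. (3) is a Riemann sum for

$$\int_0^1\log(T_A+b\sigma)\,d\sigma=\log T_K .$$

The integral increases with $T_A$ from the value $\log b-1$. So $T_A/T_K$ tends to the positive solution if $b<eT_K$, and to zero otherwise. Substituting $b/T_A=e^{2\theta}-1$ gives the first two formulas.

Differentiating the integral gives $2\,d\lambda/db=1+2\,dT_A/db=\coth\theta-1/\theta$. This tends to 1 as $b\to eT_K$, so the limiting energy is continuously differentiable. The function $E$ is concave in $b$, so part (a) implies locally uniform convergence of its one-sided derivatives.

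Finally, $d\log b/d\theta=\theta/\sinh^2\theta<1/\theta$, and

$$b\frac{dM}{db}=\frac{\sinh^2\theta-\theta^2}{\theta^3}.$$

The right side is a power series with nonnegative coefficients that starts with $\theta/3$. Its logarithmic derivative is therefore at least $1/\theta$, and $dM/db$ is strictly increasing. ∎

In this limit, the superlinear magnetization discussed in Refs. [4,7] thus persists up to saturation.

## VI. Conclusion

We have proved that, in the Kondo limit, a finite $U$ enters the zero-temperature field dependence of the degenerate Anderson model only through $T_K$. The statement holds to any prescribed order in $g$, for arbitrary Zeeman and crystal-field splittings up to $T_K/g$, and Eq. (2) gives $T_K$ with its prefactor. The main step is Proposition 3, which suppresses particle-hole pairs at all scales without requiring their contribution to the energy.

The theorem requires $N$ to exceed a power of $\log(B/T_K)$, and we have not optimized that power. It gives no numerical bound for $N=6$ or $8$, where the exact Coqblin–Schrieffer curves [7] approach saturation smoothly. Finite temperatures and configurations beyond $f^2$ are not covered.

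## Appendix

We justify the discrete band. Since $n_f\le2$, the Schwarz inequality in $m$ gives $\|V(w)\|\le2\sqrt2\|w\|$ for every $N$. In particular $H_c\le H(h)-E(h)+C$.

Divide the energy axis into cells of length $\delta$ with endpoints in $\delta\mathbb Z$. In both the dispersion and $v$, replace $\varepsilon$ by the midpoint of its cell. The result is the discrete model together with decoupled modes of nonnegative excitation energy.

In both models, switch off the coupling to the modes with $|\varepsilon|<\delta^{2/3}$. This is a perturbation of norm $O(\delta^{1/3})$, after which these modes can be left unexcited. On the remaining modes the two dispersions agree up to a factor $1+O(\delta^{1/3})$, and the couplings differ by $O(\delta/g)$ in norm. As quadratic forms, the two Hamiltonians therefore differ by at most $C\delta^{1/3}[H(h)-E(h)+1]$.

It follows that the ground state energies differ by $O(\delta^{1/3})=O(T_0^{4/3})$. This is negligible compared with $g^pT_K$, so part (a) carries over to the continuum.

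The vector $\Phi_m$ is within $O(\delta^{1/3})$ of a vector with no excitations below $\delta^{2/3}$. For $z=10T_K/g$, the same estimates show that $zR_z(h)\Phi_m$ differs between the two models by $O(\delta^{1/3}/z)$, which is $O(T_0^{1/3})$. So part (b) carries over as well.
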